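# Sharp Cauchy and Hölder Inequalities for Geometric Intersection Numbers

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

1.1. Luo and Stong [LS1] bounded the variation of the geometric intersection number on a surface with boundary in terms of the coordinates given by an ideal triangulation. In this paper we find a best possible form of their inequality. In particular, we lower its constant and determine the true constant on every surface. We also prove the corresponding Hölder inequalities for essential 1-submanifolds, with optimal constants, for all pairs of exponents that admit a constant independent of the surface.

1.2. We first recall the setting. Let $\Sigma=\Sigma_{g,r}$ be a compact connected oriented surface of genus $g$ with $r\ge1$ boundary components and negative Euler characteristic. A proper 1-submanifold is *essential* if none of its loops is null homotopic and none of its arcs is relatively homotopic into $\partial\Sigma$. Let $ES(\Sigma)$ be the set of isotopy classes of essential 1-submanifolds and $ES_0(\Sigma)$ the subset of closed ones. The *closed curve systems* $CS_0(\Sigma)\subset ES_0(\Sigma)$ are the classes with no boundary parallel loop. The geometric intersection number is written $I(\ ,\ )$.

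An *ideal triangulation* $t=t_1\cup\dots\cup t_N$ is a maximal family of disjoint, pairwise non-isotopic essential arcs. A closed class $\alpha$ is determined by its coordinate vector $(I(\alpha,t_1),\dots,I(\alpha,t_N))$ (see [Mo]). We write $\|\alpha\|_p$ for the $\ell^p$ norm of this vector, $\|\beta-\gamma\|_q$ for the $\ell^q$ distance between two such vectors, and $|\cdot|$ for $\|\cdot\|_1$. The main theorem of [LS1] says that for $\alpha,\beta,\gamma\in CS_0(\Sigma)$,
$$|I(\alpha,\beta)-I(\alpha,\gamma)|\le|\alpha|\,|\beta-\gamma|.\tag1$$

1.3. Our first theorem shows that only the four largest terms of the sum $|\beta-\gamma|$ matter.

**Theorem.** *Let $t$ be an ideal triangulation of $\Sigma=\Sigma_{g,r}$ and let $\alpha,\beta,\gamma\in CS_0(\Sigma)$. Let $\delta_1\ge\delta_2\ge\cdots$ be the numbers $|I(\beta,t_i)-I(\gamma,t_i)|$ in non-increasing order, followed by zeros.*

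*(a) We have*
$$|I(\alpha,\beta)-I(\alpha,\gamma)|\le|\alpha|\,\max\Big\{\frac{\delta_1+\delta_2+\delta_3+\delta_4}{2},\ \frac{2\delta_1+\delta_2+\delta_3}{3}\Big\}.\tag2$$
*The second entry may be omitted unless some $t_i$ separates a one-holed torus from $\Sigma$. Every finite non-increasing sequence of positive even integers occurs as the sequence of non-zero $\delta_i$ in an example with $\alpha\neq\emptyset$ and equality in (2).*

*(b) Put $\kappa=\frac12$ if $g=0$ or $(g,r)=(1,1)$, and $\kappa=\frac23$ otherwise. Then*
$$|I(\alpha,\beta)-I(\alpha,\gamma)|\le\kappa\,|\alpha|\,|\beta-\gamma|.$$
*Every surface except $\Sigma_{0,3}$, which carries no non-empty closed curve system, has an ideal triangulation for which $\kappa$ cannot be lowered.*

The constant $1$ in (1) is called optimal in [LS1, §1.3]. This is correct when $\beta$ and $\gamma$ may contain boundary parallel loops, as in [LS1, theorem 3.3]. Part (b) shows that it is not correct on $CS_0(\Sigma)$.

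The proof writes $I(\alpha,\beta)$ as a minimum over the positions at which $\alpha$ crosses $t$. This bounds $I(\alpha,\beta)-I(\alpha,\gamma)$ by $|\alpha|$ times the largest mean weight of a cycle in a finite directed graph. All cycles obey the first bound in (2), except for certain cycles of length three in a one-holed torus.

An inequality like (1), with a constant depending on a train track, is due to Rees [Re]. Luo and Stong develop their estimate in [LS2] and treat Dehn–Thurston coordinates in [LS3]. Arana-Herrera [AH, appendix B] derives Lipschitz bounds with unspecified constants from a convexity theorem of Mirzakhani. In the coordinates used here, convexity of the pairing and its relation to products of $2\times2$ matrices are explained by Fock and Goncharov [FG]; our graph is a max-plus form of those matrices. Minimizing over crossing positions is used for hyperbolic lengths in [BBFS] and [Te].

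1.4. The second theorem varies both norms.

**Theorem.** *Let $1\le p,q\le\infty$ satisfy $\frac1p+\frac1q\ge1$, and define $s$ by $\frac1q+\frac1s=1$. For every ideal triangulation and all $\alpha,\beta,\gamma\in ES_0(\Sigma)$,*
$$|I(\alpha,\beta)-I(\alpha,\gamma)|\le C(p,q)\,\|\alpha\|_p\,\|\beta-\gamma\|_q,\qquad C(p,q)=2^{-1/p}\,\|(1,1,2)\|_s.\tag3$$
*The constant is optimal on $ES_0(\Sigma_{1,1})$. If $\frac1p+\frac1q=1$, it equals $(1+2^{p-1})^{1/p}$ and is also the least constant valid on $CS_0(\Sigma)$ for all $\Sigma$. If $\frac1p+\frac1q<1$, no constant is valid on $CS_0(\Sigma)$ for all $\Sigma$.*

For $p=q=2$ we obtain the sharp Euclidean inequality
$$|I(\alpha,\beta)-I(\alpha,\gamma)|\le\sqrt3\,\|\alpha\|_2\,\|\beta-\gamma\|_2,$$
where (1) gives only the constant $N=6g-6+3r$. Theorem 3.1 gives the optimal constants, for the same exponents, when arcs are allowed. By homogeneity and continuity [LS1, §1.4], inequalities (2) and (3) extend to compactly supported measured laminations.

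1.5. One may also ask for the least constant valid on all $CS_0(\Sigma)$ when $\frac1p+\frac1q>1$. For $p=1$, theorem 1.3(a) shows that it is $\max\{\frac12\|(1,1,1,1)\|_s,\frac13\|(1,1,2)\|_s\}$. For $q=1$ it is computed in §4.6. For the remaining exponents we do not determine it, although (3) bounds it.

## §2. Preliminaries

2.1. We write $x^+=\max(x,0)$ and $x^-=\max(-x,0)$, and $e_1,\dots,e_N$ for the standard basis of $\mathbf R^N$.

We call the $t_i$ *edges*. Cutting $\Sigma$ along $t$ gives hexagons, which we call *triangles*. The *sides* of a triangle are its three copies of edges, and its *vertices* are its three intervals in $\partial\Sigma$. A triangle is *folded* if two of its sides are copies of one edge $t_j$. Since $\Sigma$ is orientable, the third side then adjoins the same end of $t_j$ in both copies. When the sides of a triangle are numbered $1,2,3$ and $b\in\mathbf R^N$, we write $b_1,b_2,b_3$ for the entries of $b$ on these sides.

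For $\alpha\in ES(\Sigma)$, let $a_i=I(\alpha,t_i)$ and let $a_i'$ be the number of components isotopic to $t_i$. Thus $a_ia_i'=0$. The vectors $b,b'$ and $c,c'$ are defined in the same way for $\beta$ and $\gamma$. Throughout, $d=b-c$.

We use two standard facts. The first is the existence of a *normal* representative of each class, unique up to isotopy preserving $t$ [LS1, lemmas 2.3 and 3.2]. Apart from components parallel to edges, it is cut by $t$ into *corner segments*, which join two sides of a triangle, and *terminal segments*, which join a side to the opposite vertex. It meets $t_i$ in $a_i$ points. Every even vector satisfying the triangle inequalities in each triangle is the coordinate vector of a class in $ES_0(\Sigma)$.

The second is that geodesic representatives, pushed apart slightly where necessary, realize all intersection numbers simultaneously, and that homotopic immersed representatives never meet in fewer points ([FLP, exposé 3], [FM, §1.2]; for arcs, double the surface). In particular, $I$ is additive over components.

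2.2. Fix a normal representative of $\alpha$. A *placement* $z$ assigns a real number $z(P,v)$ to each point $P\in\alpha\cap t_i$ and each end $v$ of $t_i$, so that the two numbers at $P$ have sum zero. It is *admissible* for $b$ if $|z(P,v)|\le b_i/2$ for all $P\in\alpha\cap t_i$ and all $i$. One should think of
$$y(P,v)=z(P,v)+b_i/2$$
as the number of points of $\beta$ between $P$ and $v$.

Let $\sigma$ be a corner segment of $\alpha$ joining sides 1 and 2. Let $u,u'$ be the values of $z$ at its end points, both taken at the vertex common to these sides. For $b\in\mathbf R^N$ put
$$\phi_\sigma(z,b)=\max\{b_1+u-u',\ b_2-u+u',\ b_3+u+u'\}-\tfrac12(b_1+b_2).\tag4$$
If $\sigma$ is a terminal segment starting on side 1, let $u$ be the value of $z$ there, taken at the vertex common to sides 1 and 2. Put
$$\phi_\sigma(z,b)=\max\{b_2-u-\tfrac12b_1,\ b_3+u-\tfrac12b_1,\ 0\}.\tag5$$
Finally, let $F(z,b)=\sum_\sigma\phi_\sigma(z,b)$. This function is positively homogeneous and subadditive in the pair $(z,b)$.

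2.3. **Lemma.** *For $\alpha,\beta\in ES(\Sigma)$,*
$$I(\alpha,\beta)=\sum_i(a_ib_i'+a_i'b_i)+\min\{F(z,b): z\text{ admissible for }b\}.$$

**Proof.** By additivity we may discard the components parallel to edges, which account for the first sum. Draw $\alpha$ and $\beta$ normally, and let $z$ be the placement for which $y(P,v)$ has the meaning given in §2.2. As in [LS1], we use the fact that two arcs in a disc are forced to cross exactly when their end points alternate. We claim that a segment $\sigma$ of $\alpha$ has $\phi_\sigma(z,b)$ forced crossings with $\beta$.

In the triangle containing $\sigma$, let $\beta$ have $n_{hk}$ corner segments between sides $h$ and $k$, and $\tau_h$ terminal segments starting on side $h$. At most one $\tau_h$ is non-zero, and $\tau_1n_{23}=\tau_2n_{13}=\tau_3n_{12}=0$.

For a corner segment, put $y=u+b_1/2$ and $y'=u'+b_2/2$. The number of forced crossings is $y+y'+\tau_3-2\min(y,y',n_{12})$, while
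$$\phi_\sigma=y+y'-\min(2y,\ 2y',\ 2n_{12}+\tau_1+\tau_2-\tau_3).$$
These agree if all $\tau_h$ vanish. They also agree in the other cases, since $\tau_3>0$ gives $n_{12}=0$, $\tau_1>0$ gives $y'\le b_2=n_{12}$, and $\tau_2>0$ gives $y\le n_{12}$.

For a terminal segment, whose end on $\partial\Sigma$ is free to slide, the number of forced crossings is
$$n_{23}+\tau_2+\tau_3+(n_{12}-y)^++(y-n_{12}-\tau_1)^+,$$
while
$$\phi_\sigma=\max\{n_{23}+\tau_2+n_{12}-y,\ \ n_{23}+\tau_3+y-n_{12}-\tau_1,\ \ 0\}.$$
These agree because $\tau_1>0$ gives $n_{23}=0$, $\tau_2>0$ gives $y\le n_{12}$, and $\tau_3>0$ gives $n_{12}=0$. This proves the claim.

Putting $\alpha$, $\beta$ and $t$ simultaneously in minimal position gives an admissible $z$ with $F(z,b)\le I(\alpha,\beta)$. Conversely, if $z$ is admissible and all $y(P,v)$ are integers, we can draw an immersed representative of $\alpha$, segment by segment, having only the forced crossings. Thus $I(\alpha,\beta)\le F(z,b)$. Applying this to multiples of $\beta$ proves the same for all rational admissible $z$, and continuity proves it for all admissible $z$. $\square$

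2.4. **Corollary.** *If $\alpha,\beta,\gamma\in ES_0(\Sigma)$, then every placement $z$ satisfies*
$$I(\alpha,\beta)-I(\alpha,\gamma)\le F(z,d).$$

**Proof.** Since $\beta$ is closed, for any placement and with $n=n_{12}$ we have
$$\phi_\sigma(z,b)=|\min(y,n)-\min(y',n)|+(y-n)^++(y'-n)^+ .$$
Here $0\le n\le\min(b_1,b_2)$. So none of the three terms increases when each $y(P,v)$ is replaced by the nearest point of $[0,b_i]$. Hence $I(\alpha,\beta)\le F(z,b)$ for every placement, admissible or not. Choose $z_0$ with $F(z_0,c)=I(\alpha,\gamma)$. Then
$$I(\alpha,\beta)\le F(z_0+z,b)\le F(z_0,c)+F(z,d).\qquad\square$$

2.5. **Lemma.** *(a) If $a_1,a_2\ge0$, $a_3\ge|a_1-a_2|$ and $1\le p,s\le\infty$, then*
$$\|(a_1,a_2,a_1+a_2)\|_s\le2^{-1/p}\,\|(1,1,2)\|_s\,\|(a_1,a_2,a_3)\|_p.$$

*(b) Suppose $\frac1p+\frac1q\ge1$, and let $J$ run over a family of subsets of $\{1,\dots,N\}$ that covers each index at most twice. Then for $\xi,\eta\in\mathbf R^N$, with restrictions $\xi_J,\eta_J$,*
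$$\sum_J\|\xi_J\|_p\|\eta_J\|_q\le2\|\xi\|_p\|\eta\|_q.$$

**Proof.** (a) We may assume that $p,s$ are finite and that $a_1=1+\theta$, $a_2=1-\theta$ with $0\le\theta\le1$. Let $\rho=\sqrt{1+\theta^2}$, the quadratic mean of $a_1$ and $a_2$. It suffices to prove
$$2\rho^p\le a_1^p+a_2^p+a_3^p\qquad\text{and}\qquad a_1^s+a_2^s+2^s\le(2+2^s)\rho^s.$$
The power mean inequality gives the first for $p\ge2$ and the second for $s\le2$. For $p\le2$,
$$a_1^p+a_2^p+a_3^p\ge2+(2\theta)^p\ge2+2\theta^2\ge2\rho^p.$$
For $s\ge2$, convexity gives $(1+\theta)^{s-1}\le1+(2^{s-1}-1)\theta$ and $(1-\theta)^{s-1}\ge1-(s-1)\theta$. So the $\theta$-derivative of $a_1^s+a_2^s$ is at most $s(2^{s-1}+s-2)\theta\le s2^s\theta$. Integrating, we get
$$a_1^s+a_2^s+2^s\le(2+2^s)(1+\tfrac s2\theta^2)\le(2+2^s)\rho^s.$$

(b) If one exponent is infinite, the other is $1$ and the claim is clear. Otherwise normalize $\|\xi\|_p=\|\eta\|_q=1$, and put $X_J=\|\xi_J\|_p^p$ and $Y_J=\|\eta_J\|_q^q\le1$. Then
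$$X_J^{1/p}Y_J^{1/q}\le X_J^{1/p}Y_J^{1-1/p}\le\tfrac1pX_J+(1-\tfrac1p)Y_J.$$
Now sum over $J$. $\square$

## §3. Estimates for Geometric Intersection Numbers

This section contains all the upper bounds; the examples are in §4. By symmetry it is always enough to bound $I(\alpha,\beta)-I(\alpha,\gamma)$ from above.

We first state the result for submanifolds with arcs. For classes in $ES(\Sigma)$, put
$$D=(b-b')-(c-c'),\qquad\|\alpha\|_p=\|a-a'\|_p,\qquad\|\beta-\gamma\|_q=\|D\|_q.$$
Since $b_ib_i'=c_ic_i'=0$, we have $d_i(b_i'-c_i')\le0$. So for $p=q=1$ these are the norms of [LS1, theorem 3.3].

3.1. **Theorem.** *Let $1\le p,q\le\infty$ satisfy $\frac1p+\frac1q\ge1$, and put*
$$K(p,q)=\max\{2\xi_1(\eta_1+\eta_2)+\xi_2\eta_2:\ \|(\xi_1,\xi_2)\|_p=\|(\eta_1,\eta_2)\|_q=1\}.$$
*For every ideal triangulation and all $\alpha,\beta,\gamma\in ES(\Sigma)$,*
$$|I(\alpha,\beta)-I(\alpha,\gamma)|\le K(p,q)\,\|\alpha\|_p\,\|\beta-\gamma\|_q.$$
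*Every surface with $r\ge2$ has an ideal triangulation for which this constant is optimal.*

The value $K(1,1)=2$ is that of [LS1]. Other values are $K(1,\infty)=4$, $K(\infty,1)=3$ and $K(2,2)=\frac12(\sqrt5+\sqrt{13})$.

3.2. To prove (2), we record the three entries of (4) in a directed graph. Its nodes, called *states*, are the pairs $(E,\epsilon)$, where $E$ is an edge with a transverse direction and $\epsilon=\pm1$. Its arrows are called *steps*. A step is specified by a triangle, an *entry* side, a different *exit* side, and a *selected* side, which may be any of the three. It goes from $(E,\epsilon)$ to $(E',\epsilon')$, where $E$ is the entry side directed inward and $E'$ is the exit side directed outward. The step *turns left* or *right* according to the position of the vertex common to the entry and exit sides. The signs $(\epsilon,\epsilon')$ are as follows.

| selected side | entry | exit | third |
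|---|---|---|---|
| left turn | $(+,+)$ | $(-,-)$ | $(+,-)$ |
| right turn | $(-,-)$ | $(+,+)$ | $(-,+)$ |

With left and right taken in the direction of travel, the table has three consequences.

(i) If the entry side is not selected, then $\epsilon=+$ exactly when the selected side adjoins the right end of the entry side. So these two sides determine the initial state.

(ii) If the exit side is not selected, then $\epsilon'=+$ exactly when the selected side adjoins the left end of the exit side. So if two consecutive steps meet at $t_j$ and neither selects a copy of $t_j$, their selected sides adjoin opposite ends of $t_j$.

(iii) The sign changes exactly when the third side is selected.

If a step $S$ enters through $t_k$, exits through $t_j$ and selects $t_i$, put $m(S)=e_i-\frac12(e_j+e_k)$. Orient the closed submanifold $\alpha$, and let $z_P$ be the value of $z$ at $P$ taken at the left end of the edge. For a segment $\sigma$ from $P$ to $Q$, formula (4) becomes
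$$\phi_\sigma(z,d)=\max_S\,\{\epsilon z_P-\epsilon'z_Q+\langle m(S),d\rangle\},\tag6$$
where $S$ runs over the three steps with the same entry and exit sides as $\sigma$.

A *cycle* is a closed directed walk that repeats no state.

3.3. **Lemma.** *Suppose $\Sigma\ne\Sigma_{1,1}$. Let $S_1,\dots,S_L$ be a cycle and let $m=\sum_n m(S_n)$. Then $\|m\|_1\le2L$, and one of the following holds.*

*(a) $\|m\|_\infty\le L/2$.*

*(b) $L=3$, the non-zero entries of $m$ are $2,-1,-1$, and some edge separates a one-holed torus from $\Sigma$.*

**Proof.** The bound on $\|m\|_1$ is clear. Fix $i$, and read the indices of the steps modulo $L$. Call a step *positive* if it selects a copy of $t_i$ but does not enter through one. Call it *negative* if it enters through a copy of $t_i$ but does not select one. Each exit edge is the next entry edge, so $m_i$ is the number of positive steps minus the number of negative steps.

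Suppose two consecutive steps are negative. The first both enters and exits through $t_i$. Hence both steps lie in a triangle folded along $t_i$, and both select its remaining side. This contradicts (ii). Thus $m_i\ge-L/2$.

Now suppose that two consecutive steps, say $S_1$ and $S_2$, are positive. We shall show that either (b) holds or neither $S_3$ nor $S_4$ is positive. This suffices: if (b) fails, every maximal run of positive steps is then followed by at least as many other steps, so $m_i\le L/2$.

Let $S_1$ cross a triangle $H$ from $t_k$ to $t_j$. Then $k,j\ne i$, and the third side of $H$ is $t_i$. By (ii), $H$ is not folded along $t_j$. So $S_2$ lies in another triangle $H'$, with sides $t_i,t_j,t_l$, where $k,l\notin\{i,j\}$. By (ii) again, the two copies of $t_i$ adjoin opposite ends of $t_j$. Therefore gluing $H$ to $H'$ along $t_i$ and $t_j$ gives an annulus, with $t_k$ and $t_l$ on different boundary circles. Since $\Sigma\neq\Sigma_{1,1}$, we have $k\ne l$. Note that all positive steps lie in $H$ or $H'$. There are two cases.

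*Case 1: $S_2$ exits through $t_i$.* Then $S_3$ enters $H$ through $t_i$ and is not positive. If $S_4$ were positive, it would enter $H'$ through $t_j$ and select $t_i$. By (i) it would start at the same state as $S_2$. Then $L$ would divide $2$ and $S_3=S_1$ would be positive, a contradiction.

*Case 2: $S_2$ exits through $t_l$.* Then $S_3$ lies in a third triangle $H''$ and is not positive. Suppose $S_4$ is positive. Then $S_3$ exits through $t_k$, and by (i), $S_4$ starts at the same state as $S_1$. Thus $L=3$. Both $S_1$ and $S_2$ change the sign, so $S_3$ does not, and by (iii) it selects $t_k$ or $t_l$. Hence
$$m=2e_i-e_j-e_l\quad\text{or}\quad m=2e_i-e_j-e_k.$$
The triangle $H''$ is a band joining the two boundary circles of the annulus. So its third side separates the one-holed torus $H\cup H'\cup H''$ from $\Sigma$, and (b) holds. $\square$

3.4. We prove (2) for $\Sigma\ne\Sigma_{1,1}$. Let $\mu$ be the maximum in (2), with the second entry omitted if no edge separates a one-holed torus. In case (a) of lemma 3.3, the bounds on $\|m\|_1$ and $\|m\|_\infty$ give $\langle m,d\rangle\le\frac L2(\delta_1+\dots+\delta_4)$. In case (b), $\langle m,d\rangle\le2\delta_1+\delta_2+\delta_3$. Thus every cycle satisfies $\langle m,d\rangle\le\mu L$.

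We now use the standard potential argument for cycle means. Give a step $S$ the weight $\langle m(S),d\rangle-\mu$. Let $\pi(E,\epsilon)$ be the largest weight of a walk, possibly empty, that ends at $(E,\epsilon)$. It is finite because no cycle has positive weight. Every step satisfies
$$\langle m(S),d\rangle\le\mu+\pi(E',\epsilon')-\pi(E,\epsilon).$$
Write $\pi(E,\epsilon)=\pi_0(E)+\epsilon\zeta(E)$. Define a placement by $z_P=\zeta(E_P)$, where $E_P$ is the edge through $P$ with the direction given by $\alpha$. By (6), a segment from $P$ to $Q$ has
$$\phi_\sigma(z,d)\le\mu+\pi_0(E_Q)-\pi_0(E_P).$$
There are $|\alpha|$ segments, and the terms $\pi_0$ cancel around each component. So $F(z,d)\le\mu|\alpha|$, and corollary 2.4 gives (2).

3.5. On $\Sigma_{1,1}$, closed curve systems correspond to homology classes up to sign. Orient the edges so that the three algebraic intersection numbers of a class with them have sum zero. Then $\alpha,\beta,\gamma$ are given, up to sign, by vectors $u,v,w\in\mathbf Z^3$ whose entries have sum zero. Their coordinates are $|u_i|,|v_i|,|w_i|$, and $I(\alpha,\beta)=|u\wedge v|$, where
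$$u\wedge v=u_1v_2-u_2v_1=u_2v_3-u_3v_2=u_3v_1-u_1v_3.$$
The two smallest $|u_i|$ have sum $|\alpha|/2$. Hence
$$|I(\alpha,\beta)-I(\alpha,\gamma)|\le|u\wedge(v-w)|\le\tfrac12|\alpha|\,\|v-w\|_\infty.$$
Choose the sign of $w$ so that $v_iw_i\ge0$ for at least two indices. For these, $|v_i-w_i|=|d_i|$, and the remaining $|v_i-w_i|$ is at most their sum. So $\|v-w\|_\infty\le\delta_1+\delta_2$, which proves (2) with its first entry alone.

The inequality in theorem 1.3(b) follows, since no edge separates a one-holed torus from a planar surface or from $\Sigma_{1,1}$.

3.6. We prove (3). Take $z=0$ in corollary 2.4 and sum (4) over the segments in each triangle $H$. Writing $\max_Hd$ for the largest entry of $d$ on the sides of $H$, we get
$$I(\alpha,\beta)-I(\alpha,\gamma)\le\frac12\sum_H\sum_{h=1}^3a_h\big(\max\nolimits_Hd-d_h\big).\tag7$$

The folded triangles may be left out of this sum. Indeed, if $H$ has sides $t_j,t_j,t_k$, then $e_j$ is the coordinate vector of a boundary parallel loop. Adding copies of this loop to $\beta$ or $\gamma$, we can arrange $d_j=d_k$. This makes the term of $H$ vanish, and changes neither the left side of (7) nor the other terms.

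In an unfolded triangle, number the sides so that $d_3$ is largest. By Hölder's inequality and lemma 2.5(a), the inner sum in (7) is
$$(a_1+a_2)d_3-a_1d_1-a_2d_2\le C(p,q)\,\|(a_1,a_2,a_3)\|_p\,\|(d_1,d_2,d_3)\|_q.$$
Lemma 2.5(b) now gives (3).

3.7. We prove the inequality in theorem 3.1. Choose an admissible placement $z$ attaining the minimum in lemma 2.3 for $\gamma$. Replace each value of $z$ on $t_i$ by the nearest point of $[-b_i/2,b_i/2]$. This gives a placement $z^*$ admissible for $b$, and moves each value by at most $d_i^-/2$. Also $-d_i/2\le d_i^-/2$. So by (4) and (5), a segment $\sigma$ in $H$ satisfies
$$\phi_\sigma(z^*,b)-\phi_\sigma(z,c)\le\max\nolimits_Hd^++\sum d_h^-,$$
where the sum is over the sides containing an end point of $\sigma$.

Let $n_H$ be the number of segments of $\alpha$ in $H$. If one of them is terminal, all of them have an end point on its side. Hence
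$$n_H=\max\{a_1,\ a_2,\ a_3,\ \tfrac12(a_1+a_2+a_3)\}.$$
We have $d_i^+\le D_i^+$ and $d_i^-+(b_i'-c_i')^+=D_i^-$. So lemma 2.3 gives
$$I(\alpha,\beta)-I(\alpha,\gamma)\le\sum_Hn_H\max\nolimits_HD^++\sum_i(2a_iD_i^-+a_i'D_i^+)=\frac12\sum_HT_H,$$
where
$$T_H=2n_H\max\nolimits_HD^++\sum_{h=1}^3(2a_hD_h^-+a_h'D_h^+).$$

Put $\xi_i=a_i+a_i'$ and $\eta_i=|D_i|$. The $h$-th term of the last sum is at most $2\xi_h\eta_h$. We claim that either $T_H\le2\sum_h\xi_h\eta_h$, or the sides can be numbered so that sides 1 and 2 are copies of different edges and
$$T_H\le\big(2\xi_1(\eta_1+\eta_2)+\xi_2\eta_2\big)+2\xi_3\eta_3.\tag8$$

If no $D_h$ is positive, the first alternative holds. Otherwise let $D_2>0$ be the largest, so that the second term of the sum is $a_2'\eta_2$. If $n_H=a_2$, the first alternative holds again. So assume $n_H\ne a_2$. If no other side is a copy of the same edge as side 2, number the others so that $a_1\ge a_3$. Then $2n_H\le2a_1+a_2$, and (8) follows. In the remaining case, let sides 2 and 3 be copies of the same edge. Then $D_3=D_2$, the third term is $a_3'\eta_3$, and $2n_H\le2a_1+a_2+a_3$. Again (8) follows.

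Since $K(p,q)\ge2$, both alternatives give $T_H\le K(p,q)\sum_J\|\xi_J\|_p\|\eta_J\|_q$. Here $J$ runs over a partition of the sides of $H$ in which no part contains two copies of one edge. As $H$ varies, these parts cover each edge twice. Lemma 2.5(b) finishes the proof.

## §4. The Optimality of the Constants

Most of our examples contain boundary parallel loops. The following lemma turns them into curve systems on a larger surface.

4.1. **Lemma.** *Let $\Sigma'$ have one boundary component, and let $t_1$ be an edge of an ideal triangulation of $\Sigma'$. Let $\Sigma$ be the boundary connected sum of $\Sigma'$ with a compact connected orientable surface $W$ that has boundary and is not a disc. Then inclusion maps $ES_0(\Sigma')$ into $CS_0(\Sigma)$ and preserves intersection numbers. For a suitable ideal triangulation of $\Sigma$, it changes coordinate vectors only by repeating the first entry once and appending zeros.*

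**Proof.** Take a parallel copy $t_1^*$ of $t_1$, and attach $W$ along an interval $t_0\subset\partial\Sigma'$ in the strip between them. Then $t_0,t_1,t_1^*$ bound a triangle. Complete the triangulation by edges in $W$. A closed normal submanifold of $\Sigma'$ remains normal and has the stated coordinates. Each boundary component of $\Sigma$ meets $t_0$ or an edge in $W$. So a boundary parallel loop has a non-zero coordinate on one of these edges, and cannot come from $\Sigma'$. Intersection numbers are preserved because $\Sigma$ retracts onto $\Sigma'$. $\square$

4.2. We complete the proof of theorem 1.4. On $\Sigma_{1,1}$, for integers $x,y\ge0$ not both zero, take
$$a=(1,1,0),\qquad b=2(x+y)(1,1,2),\qquad c=(2x+y)(2,2,2).$$
Then $\gamma$ is boundary parallel, so $I(\alpha,\gamma)=0$. By §3.5, $I(\alpha,\beta)=4(x+y)$. Since $d=2(-x,-x,y)$,
$$\frac{I(\alpha,\beta)-I(\alpha,\gamma)}{\|\alpha\|_p\|\beta-\gamma\|_q}=2^{-1/p}\,\frac{2x+2y}{\|(x,x,y)\|_q}.\tag9$$
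The supremum of this ratio is $C(p,q)$.

For odd $n$, let the two standard generators of $\pi_1(\Sigma_{1,1})$ act on $\mathbf Z/n$ by $k\mapsto k+1$ and $k\mapsto-k$. Their commutator is translation by $\pm2$, which is transitive. So the associated $n$-fold cover has one boundary component. Lifting multiplies intersection numbers by $n$ and repeats each coordinate $n$ times. By lemma 4.1 we obtain closed curve systems whose ratio is at least $n(n+1)^{-1/p-1/q}$ times (9). As $n\to\infty$, this factor tends to $1$ if $\frac1p+\frac1q=1$, and to infinity if $\frac1p+\frac1q<1$.

4.3. We complete the proof of theorem 1.3(b). Suppose first that $g\ge1$ and $(g,r)\ne(1,1)$. Apply lemma 4.1, with $W=\Sigma_{g-1,r}$, to the example $x=0$, $y=1$ of §4.2. We get three classes in $CS_0(\Sigma_{g,r})$ with
$$|\alpha|=3,\qquad|\beta-\gamma|=2,\qquad I(\alpha,\beta)=4,\qquad I(\alpha,\gamma)=0.$$
Thus the constant $\frac23$ is attained.

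For the other surfaces, start with the annulus $A=H\cup H'$ from the proof of lemma 3.3. Gluing $t_k$ to $t_l$ gives $\Sigma_{1,1}$; in this case put $w=1$. Attaching triangulated planar surfaces other than discs along $t_k$ and $t_l$ gives any $\Sigma_{0,r}$ with $r\ge4$; in this case put $w=2$.

Take a normal loop that crosses $A$ from $t_k$ to $t_l$ in $w$ parallel strands. In the planar case, choose it to enclose one hole in each attached piece. Its intersection number with the core of $A$ is $w$. Its images under the powers of the Dehn twist about the core can be indexed as $\beta_n$, $n\in\mathbf Z$, so that the coordinates of $\beta_n$ on $t_i,t_j$ are $w|n|$ and $w|n-1|$. The other coordinates do not depend on $n$. By [FM, proposition 3.2], $I(\beta_n,\beta_{n'})=w^2|n-n'|$. For $\alpha=\beta=\beta_{n+1}$ and $\gamma=\beta_{-n}$, with $n\geq 1$, we get
$$|I(\alpha,\beta)-I(\alpha,\gamma)|=w^2(2n+1),\qquad|\beta-\gamma|=2w,\qquad|\alpha|=2wn+O(1).$$
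The ratio tends to $\frac12$.

4.4. We complete the proof of theorem 1.3(a). Let the even integers $\delta_1\ge\delta_2\ge\cdots$ be given. Construct $\Sigma'=\Sigma_{g,1}$, with $g$ large, from $\Sigma_{1,1}$ as in lemma 4.1. Its triangulation contains three triangles $H,H',H''$ arranged as in case 2 of lemma 3.3.

Consider the loop crossing only $t_i,t_j$ and the loop crossing only $t_k,t_j,t_l$, each edge once. Both turn in opposite directions in $H$ and $H'$. Along the first, selecting the third side in each triangle gives a closed walk with $m=e_k+e_l-e_i-e_j$. Along the second, selecting $t_i$ in $H$ and $H'$ and the appropriate side in $H''$ gives the cycle of lemma 3.3(b). Let $\alpha$ be the first loop if the first entry of the maximum in (2) is the larger, and the second loop otherwise. When we sum (6), with $b$ in place of $d$, along the corresponding walk, the terms in $z$ cancel. So lemma 2.3 gives
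$$I(\alpha,\beta)\ge\langle m,b\rangle\qquad\text{for all }\beta\in ES_0(\Sigma').$$

Choose a vector $d$ whose non-zero entries are the numbers $\pm\delta_n$, arranged so that $\langle m,d\rangle$ equals the right side of (2). Let $\gamma$ consist of $\lambda$ boundary parallel loops, so that $c=(2\lambda,\dots,2\lambda)$. For large $\lambda$, the even vector $b=c+d$ satisfies the triangle inequalities and defines $\beta\in ES_0(\Sigma')$. The entries of $m$ have sum zero. Hence $I(\alpha,\beta)\ge\langle m,d\rangle$, while $I(\alpha,\gamma)=0$.

Since $g$ is large, there is an edge on which both $a$ and $d$ vanish. Applying lemma 4.1 at this edge gives closed curve systems with the prescribed $\delta_n$ and equality in (2).

4.5. We complete the proof of theorem 3.1. For $r\ge2$, choose $t$ so that one boundary component carries exactly two ends of edges, belonging to different edges $t_1,t_2$. On $\Sigma_{0,3}$, use the three arcs joining distinct boundary components. Otherwise, double an edge of a triangulation of $\Sigma_{g,r-1}$, make a hole between the two copies, and join the hole to both ends of the strip.

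The loop $\omega$ around this hole has coordinate vector $e_1+e_2$. Let $\omega_1,\omega_2$ be the arcs with coordinate vectors $e_1,e_2$. Each has two terminal segments, and lemma 2.3 gives $I(\omega_1,\omega_2)=2$ and $I(\omega_1,\omega)=0$. For non-negative integers $\xi_1,\xi_2,\eta_1,\eta_2$, take
$$\alpha=\xi_1\omega_1\cup\xi_2t_2,\qquad\beta=(\eta_1+\eta_2)\omega_2,\qquad\gamma=\eta_1\omega.$$
Then $a-a'=\xi_1e_1-\xi_2e_2$ and $D=-\eta_1e_1+\eta_2e_2$, and
$$I(\alpha,\beta)-I(\alpha,\gamma)=2\xi_1(\eta_1+\eta_2)+\xi_2\eta_2.$$
So $K(p,q)$ cannot be lowered.

4.6. **Proposition.** *For $1\le p\le\infty$, the least constant $\kappa_p$ such that $|I(\alpha,\beta)-I(\alpha,\gamma)|\le\kappa_p\|\alpha\|_p|\beta-\gamma|$ on $CS_0(\Sigma)$, for all $\Sigma$ and $t$, is*
$$\kappa_p=\max_{x,y\ge0,\ x+y>0}\frac{x+y}{\|(x,x,y,x-y)\|_p}.$$

**Proof.** Call this maximum $M$. On $\Sigma_{1,1}$, take $a=(x,y,|x-y|)$ with $x,y$ integers, $b=(2,2,4)$ and $c=(2,2,2)$. Then $I(\alpha,\beta)-I(\alpha,\gamma)=2(x+y)$, and lemma 4.1 shows that $\kappa_p\ge M$.

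For the converse, note that $M\ge2\cdot3^{-1/p}\ge2\cdot4^{-1/p}$. So half the sum of at most four different coordinates of $\alpha$ is at most $M\|\alpha\|_p$. If $N=3$, theorem 1.3(b) therefore gives the bound.

Let $N>3$, and let $\Phi(d)$ be the right side of (7) without the folded triangles. This function is positively homogeneous and subadditive, so it suffices to prove $\Phi(\pm e_i)\le M\|\alpha\|_p$. Both values vanish unless $t_i$ lies in an unfolded triangle, say with sides $t_i,t_j,t_k$. In that case $\Phi(-e_i)\le a_i\le\frac12(a_i+a_j+a_k)$, as required.

The value $\Phi(e_i)$ is half the sum of the coordinates of $\alpha$ on the other sides of the unfolded triangles containing $t_i$. We are done unless an edge occurs twice among these sides. If one does, we may write the two triangles as $t_i,t_j,t_k$ and $t_i,t_j,t_l$, and $k\ne l$ because $N>3$. Put $x=\frac12(a_k+a_l)$ and $y=a_j$. Then $\Phi(e_i)=x+y$. The triangle inequalities give $a_i\ge|x-y|$, so by convexity $\|\alpha\|_p\ge\|(x,x,y,x-y)\|_p$. Hence $\Phi(e_i)\le M\|\alpha\|_p$. $\square$
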